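\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\title[Realization of Neuwirth--Stallings pairs]{Realization of
Neuwirth--Stallings pairs by Milnor maps of real polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

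\begin{document}

\begin{abstract}
We prove that every Neuwirth--Stallings pair $(S^{n-1},K)$ of codimension
$p=2$ or $3$, with $n\geq 2p$, is the open book defined on small spheres by
$f/\|f\|$ for some polynomial map germ $f:(\R^n,0)\to(\R^p,0)$. Moreover,
the quotient of $f$ by a suitable polynomial, positive off the origin, has
an isolated singularity. No symmetry of the pair is assumed. In arbitrary
codimension we give a sufficient condition for such a realization in terms
of one homotopy class of maps into a Stiefel manifold. For each $p$, we
show that all pairs satisfy it for infinitely many $n$.
\end{abstract}

\maketitle

\section{Introduction}\label{section1}

The last chapter of Milnor's book \cite{Mi} carries the fibration theorem
for complex hypersurfaces over to real maps.

\begin{theorem}[{\cite[Theorem~11.2]{Mi}}]\label{Milnor}
Let $f:(\R^n,0)\to(\R^p,0)$, $n\geq p\geq2$, be a polynomial map germ which
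is a submersion off the origin. For small $\eps>0$, the exterior of the
link $f^{-1}(0)\cap S^{n-1}_\eps$ in the sphere $S^{n-1}_\eps$ fibers
smoothly over $S^{p-1}$.
\end{theorem}

The topological outcome of this theorem has a name.

\begin{definition}[Looijenga \cite{Lo}]
A \emph{Neuwirth--Stallings pair}, or \emph{NS-pair}, of codimension $p$
consists of a closed submanifold $K\subset S^{n-1}$ and a smooth fibration
$S^{n-1}\setminus K\to S^{p-1}$ which has the form $(x,y)\mapsto y/\|y\|$
on a tubular neighborhood $K\times D^p$.
\end{definition}

For $p=2$ these are the fibered links. The following question goes back to
the same chapter.

\begin{problem}\label{problem}
Which NS-pairs come from polynomial map germs?
\end{problem}

A germ $f$ can give rise to an NS-pair in two ways. It may have an isolated
singularity, as in Theorem~\ref{Milnor}; this is the original form of the
problem. Or it may be a submersion along $f^{-1}(0)\setminus\{0\}$, with the
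\emph{Milnor map} $f/\|f\|$ as the fibration on small spheres; these are
the higher open books of Ara\'ujo dos Santos and Tib\u{a}r \cite{AT}.

The basic construction approximates an antipodally symmetric pair by a
homogeneous polynomial map. It gives the following.

\begin{theorem}[\cite{Lo}]\label{Looijenga}
The connected sum of an NS-pair, $K\neq\emptyset$, with a suitably oriented
copy of itself is the NS-pair of a polynomial map germ with an isolated
singularity.
\end{theorem}

Church and Lamotke \cite{CL} used this to study the dimensions in which the
Milnor fiber can differ from a disk. The last case, $(n,p)=(6,3)$, was
settled by Ara\'ujo dos Santos, Hohlenwerger, Saeki and Souza \cite{AHSS}.
They described the NS-pairs $(S^5,K^2)$ by unimodular skew-symmetric integer
matrices, and realized the doubles of these pairs by
Theorem~\ref{Looijenga}.

Without symmetry, Akbulut and King \cite{AK} showed that all knots are links
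of isolated singular points of real algebraic sets. Their theorem concerns
the zero set and not the fibration. Benedetti and Shiota \cite{BS}
conjectured that every fibered link in $S^3$ comes from an isolated
polynomial singularity, and proved a weak version, up to blow-ups and in the
analytic category. Perron \cite{Pe} realized the figure-eight knot, and Bode
\cite{Bo} the closures of T-homogeneous braids. See also \cite{KN} for tame
singularities and \cite{ASS} for a survey.

Our first goal is to realize an NS-pair itself, rather than its double, in
the following sense.

\begin{definition}\label{rational}
An NS-pair is \emph{rational} if there are a polynomial map germ
$f:(\R^n,0)\to(\R^p,0)$ and a polynomial $Q$, positive on a punctured
neighborhood of the origin, with the following properties.
\begin{itemize}
\item[(a)] For all small $\eps>0$, the origin is a regular value of
$f|S^{n-1}_\eps$, and the link of $f$ together with $f/\|f\|$ is an NS-pair
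isotopic to the given one.
\item[(b)] The map $f/Q$, extended by $0$, is of class $C^1$ and is a
submersion on a punctured neighborhood of the origin.
\end{itemize}
\end{definition}

We prove that \emph{every NS-pair of codimension $p=2$ or $3$, with
$n\geq2p$, is rational} (Theorem~\ref{main}). This covers the fibered links
in every sphere of dimension at least three, and all the pairs described in
\cite{AHSS}. In these codimensions it solves the second form of
Problem~\ref{problem}, and it solves the original form up to the positive
factor $Q$. We do not show that $Q$ can be taken to be $1$: the polynomial
$f$ may have critical points outside its zero set.

Our second goal is to treat arbitrary codimension. An NS-pair has a
\emph{Gauss class} in $\pi_{n-1}(V_{n,p})$, where $V_{n,p}$ is the Stiefel
manifold of $p$-frames in $\R^n$. Theorem~\ref{criterion} says that it is
enough for this homotopy class to have a symmetric representative, however
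asymmetric the pair may be. Consequently a pair is rational whenever its
Gauss class is divisible by two (Corollary~\ref{even}), and for each $p$
there are infinitely many $n$ for which all pairs are rational
(Theorem~\ref{higher}).

In the proof we let the identification of small spheres with $S^{n-1}$
degenerate as the radius tends to zero. On a certain symmetric region,
rational functions approximate all invariant smooth functions. In
Sections~\ref{section3} and \ref{section4} we show that this region can be
moved and enlarged without losing what has already been approximated. In
Section~\ref{section5} we join two maps by a path whose singularities stay
in such a region. Three earlier ideas enter: hypersurfaces whose algebraic
conjugates have no real points, as in \cite{AK}; the iterated square roots
of Mostowski and Efroymson (see \cite{BCR}); and zigzags of the kind used in
wrinkling \cite{EM1}.

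Throughout, $m=n-1$, $S=S^m$, $d=n-p\geq2$, and $K\neq\emptyset$. The last
condition is automatic for $n\geq2p$.

\section{Markings}\label{section2}

A $C^1$ map $G:N\to\R^p$ on an $m$-manifold is \emph{non-degenerate} at a
point if
$$JG=(dG,G):TN\oplus\R\to\R^p$$
is onto there. A \emph{rescaling} of $G$ is its product with a positive
function. Near a non-degenerate point some rescaling is a submersion.
NS-pairs are exactly the pairs $(G^{-1}(0),G/\|G\|)$ with $G:S\to\R^p$
smooth and non-degenerate. Since $TS\oplus\R=S\times\R^n$, the map $JG$
defines the \emph{Gauss class}
$$\gamma\in\Gamma:=\pi_m(V_{n,p}).$$
In a smooth non-degenerate family $G_u$ we can solve
$\partial_uG+dG(Y)+aG=0$ for a vector field $Y$ and a function $a$.
Integrating, we see that the $G_u$ differ by isotopies and rescalings. We
refer to this as \emph{stability}.

Functions on $X=\R^n\setminus\{0\}$ will be germs at the origin, and
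$r=\|x\|$. Let $R_0$ be the ring of quotients of polynomials whose
denominators do not vanish on $X$. Given a ring $R$ of functions and a
positive $\tau\in R$, put $w=\sqrt\tau$. Let $R\langle w\rangle$ consist of
the quotients of elements of $R+Rw$ with nowhere vanishing denominators. A
\emph{tower} is a sequence $R_0\subset R_1\subset\cdots\subset R_s$ of such
extensions with $R_1=R_0\langle r\rangle$. By the {\L}ojasiewicz inequality,
each element of a tower and its gradient are bounded by a power of $1/r$.

A function is \emph{approximated to all orders} by a set of functions if
the error and its gradient can be made $O(r^L)$ for any given $L$. Elements
of $R+Rw$ will be treated as formal expressions, and a bar denotes the
substitution $w\mapsto-w$. An expression $c$ such that $c\bar c$ has no zero
is invertible in $R+Rw$. Replacing $1/c$ by $c/(c^2+r^{2L})$, we see that
$R+Rw$ approximates every element of $R\langle w\rangle$ to all orders.

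Let $h:X\to S$ be a $C^1$ map whose restriction to each small sphere is a
diffeomorphism isotopic to $x/r$. Pull back the product metric by
$(\log r,h):X\to\R\times S$, and put
$$\|F\|_h=\limsup_{x\to0}\,(|F|+|dF|).$$
We call this seminorm the \emph{norm}. For a set $\mathcal E$ of functions,
let $[\mathcal E]_h$ be the set of $C^1$ functions of finite norm which are
limits in norm of elements of $\mathcal E$. If $R$ belongs to a tower, then
by the Weierstrass theorem any $C^2$ function of finitely many elements of
$[R]_h$ lies in $[R]_h$. We say that $h'$ \emph{dominates} $h$ if its metric
is at least a positive multiple of that of $h$. In this case
$[\mathcal E]_h\subset[\mathcal E]_{h'}$.

\begin{definition}
A \emph{marking} is a pair $(h,\mu)$, with $h$ as above and $\mu>0$ a
function on $X$, such that $x/r$ and $1/\mu$ have finite norm, and $\mu$ and
the components of $h$ lie in $[R_s]_h$ for some tower.
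\end{definition}

Since $x/r$ has finite norm, approximation to all orders implies
approximation with an error of norm zero.

Fix $e\in\{0,1\}$, and put $\I_R(h)=[R]_h\cap[r^eR]_h$. This is an ideal of
$[R]_h$, equal to $[R]_h$ if $r\in R$. Let $V\subset S$ be an open set with
a free smooth involution $\iota$, and put $M=V/\iota$. We identify invariant
objects on $V$ with objects on $M$.

\begin{definition}
A marking is \emph{good} on an open set $U\subset M$ if
$\varphi(h,\mu)\in\I_{R_0}(h)$ for every smooth function $\varphi$ with
compact support in $U\times(0,\infty)$. It \emph{realizes} a smooth map
$G:S\to\R^p$ if the components of $\mu\,G\circ h$ lie in $[r^eR_0]_h$. For
$G$ invariant on $V$ and $C\subset M$ compact, $(G,C)$ is \emph{realizable}
if some marking realizes $G$ and is good near $C$.
\end{definition}

Goodness is a local property on $M$. The map $G$ may be degenerate. We shall
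use two immediate consequences of the definitions.
\begin{itemize}
\item[(R1)] A realized map can be changed by any invariant map with compact
support in the good set.
\item[(R2)] By changing the marking, a realized map, the involution and the
good set can be moved together by an isotopy of $S$. The map can also be
rescaled by any positive function which is invariant on the good set.
\end{itemize}

\begin{lemma}\label{finish}
If a non-degenerate map $G:S\to\R^p$ is realized by a marking, then its
NS-pair is rational.
\end{lemma}

\begin{proof}
Choose a map $F=A/B$ with components in $R_0$ such that $\widetilde F=r^eF$
is close in norm to $\mu\,G\circ h$. In the coordinates $(\log r,h)$, the
restriction of $\widetilde F/\mu$ to each small sphere is $C^1$ close to
$G$. So the restriction of $F$ is joined to $G$ by a path of non-degenerate
maps, which we may smooth. By stability it defines an NS-pair isotopic to
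that of $G$.

Put $f=r^{2N}AB$ and $Q=B^2$. In the same coordinates, the differential of
$f/Q$ is a positive multiple of
$$\bigl(d_S\widetilde F,\ (2N-e)\widetilde F+
\partial\widetilde F/\partial\log r\bigr).$$
The last derivative is bounded, and $(d_S\widetilde F,\widetilde F)$ is
uniformly onto. Hence $f/Q$ is a submersion on $X$ for large $N$. For large
$N$ it is also of class $C^1$, or of any prescribed finite class.
\end{proof}

\section{Construction of parallel slabs}\label{section3}

Rational functions cannot in general approximate a function supported near
one hypersurface outside the good set. The next proposition shows that they
can do so on several parallel copies of it at once. This is the algebraic
input of the paper.

\begin{proposition}\label{slabs}
Let $(h,\mu)$ be good on $U$, and let $D\times(0,1)\subset M$ be an open
product with coordinates $(v,y)$. Let $A_0\subset A_1\subset D$ be compact,
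with $A_0\times(0,1)\subset U$. Then there are a marking $(h',\mu)$, an open
set $D'\supset A_1$, and a non-empty finite family of disjoint intervals
$I_i\Subset(0,1)$, with affine coordinates $\sigma:I_i\to(-4,4)$, such that:
\begin{itemize}
\item[(a)] $h'$ dominates $h$, and differs from it only in the coordinate
$y$ and only over a compact subset of $D\times(0,1)$;
\item[(b)] $(h',\mu)$ is good near $A_0\times(0,1)$;
\item[(c)] every slab function, composed with $(h',\mu)$, lies in
$\I_{R_0}(h')$.
\end{itemize}
Here a \emph{slab function} is given by the same smooth, compactly supported
function $\varphi(v,\sigma,\mu)$ on each \emph{slab} $D'\times I_i$, and is
zero elsewhere.
\end{proposition}

Fix a tower for $(h,\mu)$. With $R_s$ in place of $R_0$ in (c), the
proposition holds for $h'=h$ and one interval. We descend the tower. Suppose
that it holds for $R'=R\langle w\rangle$, $w^2=\tau$, and write $h$ for the
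marking obtained. We shall prove it for $R$, replacing each slab by eight
thinner ones. Composition with $h$ is omitted from the notation.

\subsection{The sheets}
Choose open sets $A_0\subset D_0\Subset D_1\Subset D'$, with
$A_1\subset D_1$, such that $h$ is good near
$\overline D_0\times\{|\sigma|\leq3\}$. Choose smooth functions of
$(v,\sigma)$, the same on all slabs and extended by constants, as follows.
\begin{itemize}
\item $|P|\leq1$; $P=1$ on $\overline D_1\times[-3,3]$, and $P=-1$ off a
compact set.
\item $|Z|\leq2/5$; $Z$ has compact support, and $Z=\sigma/10$ near
$\supp(P+1)$.
\item $0\leq\Psi\leq1$; $\Psi=0$ near $A_0\times[-2,2]$, and $\Psi=1$ off a
compact subset of $D_0\times(-3,3)$.
\item $Z_0$ is the product of $Z$ with a cut-off function which is supported
in $D_0\times(-3,3)$ and equals $1$ on $\supp(\Psi-1)$.
\end{itemize}
Four large absolute integers $l,j,k,a$ will be specified below. Let $\eps>0$
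be small. With errors of norm less than $\eps^2$, approximate $\Psi-\eps$
and $Z_0$ by $\psi,z_0\in R_0$, and approximate $(Z-Z_0)/(1-\eps)^k$ and
$(P-1)/(1-\eps)^k$ by $z^*,\kappa^*\in R+Rw$. Put $\kappa_0=1$ and
$$(z_1,\kappa_1)=(z_0+\psi^kz^*,\,1+\psi^k\kappa^*),\qquad
(z,\kappa)=(z_0+\psi_+^kz^*,\,1+\psi_+^k\kappa^*),$$
where $x_+=\max(x,0)$. Both pairs are within $O(\eps^2)$ of $(Z,P)$.
Finally put $\delta=r^{4N}$, with $N$ so large that $\tau^{\pm1}$ and
$d\tau$ are $O(\delta^{-1/100})$.

All estimates are for small $r$. Exponents denoted by $C$ are absolute.
Multiplicative constants in the estimates of values and of
$\sigma$-derivatives are independent of $\eps$.

Define
\begin{gather*}
q=z^4+\psi^3z^2-\delta^2\kappa^3,\qquad E=z^{24}(\delta^2\tau+z^8),\qquad
\eta=1-E/q^4,\qquad \zeta=\eta/z^{40},\\
\Theta=\frac{\zeta}{\sqrt{1+\zeta^2}},\qquad
B=(q^4-E)^2+z^{80}q^8,\qquad \rho=1-\Theta^2=\frac{z^{80}q^8}{B}.
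\end{gather*}
The \emph{wall} is the set where $zq\neq0$ and $|\eta|\leq z^{10}$. A
subscript $i=0,1$ indicates that $(z_i,\kappa_i)$ is used in place of
$(z,\kappa)$.

The hypersurface $\zeta=0$ will have four sheets. Where $\psi<0$ they stay
apart as $r\to0$, which will give (b). Where $\psi>0$ they collapse, and $w$
can be recovered from their equation, which will give (c).

\begin{lemma}\label{estimates}
The first two assertions below hold for all three pairs, and the third for
$(z,\kappa)$.
\begin{itemize}
\item[(i)] $B\geq(\delta|\kappa|)^C$.
\item[(ii)] Off the wall, $|1/\zeta|\leq z^{30}$ and
$|d(1/\zeta)|\leq Cz^{12}$ wherever $B\neq0$.
\item[(iii)] On the wall, $\kappa>0$, $|\sigma|\leq C\eps$, and
$d\zeta=\sgn(zq)H\omega$, where $H\geq1/\eps$ and $\omega$ is a bounded form
with $\omega(\partial_\sigma)\geq1/20$. On each $\sigma$-segment over
$D_1$, the function $\zeta$ has exactly four zeros, one for each choice of
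the signs of $z$ and $q$.
\end{itemize}
\end{lemma}

\begin{proof}
Note that $|z|\leq1/2$ and $z^{32}\leq E\leq z^{24}$. If
$|z|\leq\delta^2|\kappa|^3$, then $|q|\geq\delta^2|\kappa|^3/2$ and
$B\geq q^8/4$. In any case $B\geq z^{80}E^2/4$. This gives (i).

We have $|d\log E|\leq C/|z|$, because
$\delta^2\tau/(\delta^2\tau+z^8)\leq(\delta^2\tau)^{1/8}/|z|$. With
$t=E^{1/4}/|q|$ it follows that $\eta=1-t^4$ and
$|d\eta|\leq C(t^4+t^5)z^{-8}$. So $|d\eta|/\eta^2\leq Cz^{-28}$ off the
wall, and (ii) follows.

For (iii), work on the larger set where $z\neq0$ and $|q|\leq2E^{1/4}$.
There $|q|\leq2z^6\leq z^4/2$. If $\psi\geq0$, this gives
$z^4/2\leq\delta^2\kappa^3$. If $\psi<0$, then $\kappa=1$,
$|\psi|^3\leq3z^2/2$ and $z^4/2\leq\delta^2+|\psi|^3z^2$. In both cases
$\kappa>0$ and $|z|\leq C\eps$, so $z$ is $C^1$ close to $\sigma/10$. With
$\Lambda=z^2+|\psi|^3$ and $q_z=4z^3+2\psi^3z$ we also get
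$$q_z/z\geq\Lambda/3,\qquad \delta^2\kappa^3\leq2z^2\Lambda .$$
Now
$$dq=q_z\,dz+3\psi^2z^2\,d\psi-3\delta^2\kappa^2\,d\kappa
-8N\delta^2\kappa^3\,dr/r .$$
Since $\psi^2|z|^{2/3}\leq\Lambda$ and $|d\kappa|\leq C\Lambda^{1/3}$, the
two middle terms are $O(|z|^{1/3}|q_z|)$. The last term is a bounded
multiple of $q_z\,dr/r$. Also $q\,d\log E=O(|z|^5)$ is small compared with
$q_z$. Differentiating $\zeta$ now gives the stated formula.

The same estimates show that $\partial_\sigma(q/E^{1/4})$ has the sign of
$z$ wherever $|q|\leq2E^{1/4}$. Over $D_1$, the quotient $q/E^{1/4}$ exceeds
$2$ at $\sigma=\pm3$ and tends to $-\infty$ as $z\to0$. So it takes each of
the values $\pm1$ once for each sign of $z$.
\end{proof}

By (i), we can fix $l$ so large that $\kappa^l\rho$ and $\kappa^l\Theta$
are $C^2$ functions of $(z,\kappa,\psi)$ with derivatives $O(\delta^{-C})$.
Replacing $B$ by $B+r^{2L}$ then approximates them to all orders.

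\subsection{Stretching the sheets}
On $\{\kappa>0\}$ put
$$F=\sgn z\,\bigl(2+\sgn q\,(1+\Theta)\bigr).$$
This is a $C^1$ function, since $\Theta=-1$ on $q=0$, while $\Theta=1$ and
$q<0$ on $z=0$. We have $dF=\sgn(zq)\,d\Theta$. Let $\chi$ be a cut-off
function, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$, and put
$$\sigma'=\sigma+\alpha\chi(\sigma)\kappa_+^lF .$$

\begin{lemma}\label{stretch}
For a small $\alpha>0$, independent of $\eps$, replacing $\sigma$ by
$\sigma'$ gives a marking $(h',\mu)$ which dominates $h$. The functions
$\kappa_+^lF$ and $\kappa^l\rho$ have finite $h'$-norm.
\end{lemma}

\begin{proof}
By Lemma~\ref{estimates}, $d\sigma'=d\sigma+O(\alpha)+H'\omega$ with
$H'\geq0$. Here $H'=0$ off the wall, and $H'\omega=\alpha\kappa^l\,dF$ on
it. So $\partial_\sigma\sigma'$ is at least a positive multiple of $1+H'$,
and the other partial derivatives of $\sigma'$ are $O(1+H')$. Hence $\sigma$
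has bounded derivatives as a function of $(\log r,v,\sigma')$, and $h'$
dominates $h$. It follows that $H'\omega$ is bounded in the new metric.
Since $d\rho=\pm2\Theta\,dF$ on the wall, both functions have finite norm.

It remains to approximate $\kappa_+^lF$ by an element of a tower with an
error of norm zero. Replace $B$ by $B+r^{2L}$. Then replace each $\sgn x$ in
turn by $x/\sqrt{x^2+r^{2L}}$, including those in $x_+=x(1+\sgn x)/2$. The
factor multiplying $\sgn x$ is always $O(\delta^{-C}x^2)$, with differential
$O(\delta^{-C}|x|)$. So each replacement is accurate to any order if its $L$
is large. The new roots are placed at the top of the tower and play no role
in the descent.
\end{proof}

\subsection{Elimination of the square root}
Put
$$s=\bigl(1+(z^4/\delta^3)^j\bigr)^{-1},\qquad T=\kappa_1^l\rho_1s_1 .$$
The function $T$ is approximated to all orders by $R+Rw$, and
$dT=O(\delta^{-C})$.

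\begin{lemma}\label{trace}
Let $g\in R'$. For all large $b$, the function $T^bg$ differs from an
element of $R$, and from an element of $r^eR$, by a function of $h$-norm
zero. For an absolute exponent $a$, the function $T^a$ differs from an
element of $R$ by a function of $h$-norm zero.
\end{lemma}

\begin{proof}
Let
$$Y=\frac{q_1z_1^6}{(z_1^{12}+\delta^{30})\,\delta^{1/2}w}\in R+Rw .$$
Suppose that $|T|\geq\delta^{1/10}$. The resulting lower bound for $s_1$
gives $z_1^4\leq2\delta^{29/10}$, and that for $\rho_1$ then gives
$|\eta_1|\leq\delta^{20}$. Hence
$q_1^2=z_1^{12}\delta w\,(1+O(\delta^3))$. We also have
$\delta^2|\kappa_1|^3\leq Cz_1^2$, so the lower bound for $|\kappa_1|$ gives
$z_1^{12}\geq\delta^{15}$. Therefore $|Y^2w-1|\leq\delta$.

Consider
$$u=\bigl(1+\delta^{-L}(Y^2w-1)^{2L}\bigr)^{-1}\in R+Rw .$$
Where $|T|\geq\delta^{1/10}$ we have $1-u\leq\delta^L$. The conjugate of
$Y^2w-1$ is $-\bar Y^2w-1\leq-1$, so $\bar u\leq\delta^L$ everywhere. The
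differentials satisfy the same bounds up to a power of $r$ independent of
$L$, and $du=O(\delta^{-C})$ everywhere.

Let $A\in R+Rw$ approximate $T^bg$ to high order. Then $uA+\bar u\bar A$
lies in $R$, and differs from $A$ by $\bar u\bar A-(1-u)A$. Where
$|T|\leq\delta^{1/10}$, the term $(1-u)A$ has norm zero as soon as $b$ is
large, whatever $L$ is. For $g=1$ the bound required on $b$ is absolute. The
remaining contributions have norm zero for large $L$. For $r^eR$, apply the
result to $g/r^e$.
\end{proof}

We now join this function to one which is valid over $A_0$. Put
$$\Pi=T^a+\rho_0^a(1-s_0^a).$$
The second term lies in $R$, since $B_0>0$.

\begin{lemma}\label{patch}
For suitable absolute $j$ and $k$, the function $\Pi-(\kappa^l\rho)^a$ has
finite $h$-norm, has norm zero on $\{\psi\leq0\}$, and is
$O(z^{60}+z_0^{60})+o(1)$ as $r\to0$. Its $\sigma$-derivative is bounded
independently of $\eps$. Both $\Pi$ and $\psi^kT^a$ lie in $[R]_{h'}$.
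\end{lemma}

\begin{proof}
We consider three regions.

Suppose that $\psi\leq-\delta^{1/12}$. Then $(z,\kappa)=(z_0,1)$, the
function $\kappa_1$ is close to $1$, and the difference is
$T^a-(\rho_0s_0)^a$. Where $z_i^2\geq\delta^{5/4}$ we have
$s_i\leq\delta^{j/2}$. Where $z_i^2\leq\delta^{5/4}$ we have
$q_i\leq-\delta^2/4$, so we are off the $i$-th wall and
Lemma~\ref{estimates}(ii) applies. As $ds_i=O(1/|z_i|)$, both terms have
norm zero for large $j$.

Suppose that $\psi\geq\delta^{1/12}$. Then $(z,\kappa)=(z_1,\kappa_1)$, and
the difference is
\begin{equation}\label{tails}
\rho_0^a(1-s_0^a)-(\kappa_1^l\rho_1)^a(1-s_1^a).
\end{equation}
On the $i$-th wall, $\psi^3z_i^2\leq\delta^2\kappa_i^3$, so that
$z_i^2\leq C\delta^{7/4}$ and $1-s_i=O(\delta^{j/2})$. Thus for large $j$
each term has norm zero on its own wall. Off its wall it satisfies the
stated bounds by Lemma~\ref{estimates}(ii).

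Suppose that $|\psi|\leq\delta^{1/12}$. The three pairs, and their
differentials, agree up to $O(\delta^{(k-1)/12})$. Our expressions have
derivatives of order at most two which are $O(\delta^{-C})$. So the
difference has norm zero for large $k$, and so does $\psi^kT^a$.

By Lemma~\ref{stretch}, these estimates show that $\Pi$ and $\psi^kT^a$ have
finite $h'$-norm. The last assertion follows from Lemma~\ref{trace}.
\end{proof}

\begin{proof}[Proof of Proposition~\textup{\ref{slabs}}]
Off the wall, $|\Pi|<1/4$. On the wall over $D_1$ we have
$\Pi=\rho^a+O(\eps)$, and $|\partial_\sigma\zeta|$ tends to infinity as
$\eps\to0$. Thus for small $\eps$ the set $\{1/4\leq\Pi\leq3/4\}$ meets each
$\sigma$-segment over $D_1$ in eight intervals, two near each zero of
$\zeta$. On these intervals $F=c\pm|\Theta|$, with $c\in\{\pm1,\pm3\}$. Put
$$\lambda=\sqrt{1-\Pi^{1/a}},\qquad \widetilde F=c\pm\lambda .$$
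Then $\alpha\widetilde F-\sigma'=O(\eps)$. Moreover
$\alpha\,\partial_\sigma\widetilde F$ and $\partial_\sigma\sigma'$ both
equal $\alpha\,\partial_\sigma F\,(1+O(\eps))$.

Choose $\chi_1(v)$ supported in $D_1$ and equal to $1$ on a neighborhood
$D''$ of $A_1$. Choose $\chi_2$ supported in $(1/4,3/4)$ and equal to $1$ on
$[1/3,2/3]$. Put
$$\sigma''=\sigma'+\chi_1(v)\chi_2(\Pi)(\alpha\widetilde F-\sigma').$$
This is a smooth function of $v,\sigma',\kappa_+^lF$ and $\Pi$, and
$\partial\sigma''/\partial\sigma'=1+O(\eps)$. So it defines a marking
$(h'',\mu)$ whose metric is equivalent to that of $h'$. Over $D''$, the set
$\{1/3<\Pi<2/3\}$ now consists of eight slabs in each old one, with
$\lambda$ as a common affine coordinate. Property (a) is clear.

Near $A_0\times[-2,2]$ we have $\psi\leq-\eps/2$ and $(z,\kappa)=(z_0,1)$.
There $F$ and $\Pi$ differ by functions of norm zero from the expressions
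for $F$ and $\rho^a$ at $\delta=0$. The convergence is uniform near $z=0$ by
Lemma~\ref{estimates}(ii). These limits are $C^2$ functions of
$z_0,\psi\in R_0$. So, up to norm zero, $\sigma''$ is a $C^2$ function of
$v,\sigma,z_0,\psi$. Nothing has changed for $|\sigma|\geq2$, and (b)
follows.

For (c), by $C^1$ approximation it is enough to show that
$\beta(\Pi)g\in\I_R(h')$, where $\beta$ is supported in $(1/3,2/3)$ and
$g=\varphi(v,\mu)\chi(\sigma)$ is an old slab function supported over $D''$.
If $g$ is supported over $D_0$, then $g\in\I_{R_0}(h)$ and we are done. By a
partition of unity we may therefore assume that $\Psi=1$ on $\supp g$.

Then $T_1=\psi^kT^a$ has a positive lower bound on the support of
$\beta(\Pi)g$, by the estimates for \eqref{tails}. Choose a smooth $\beta_1$
which vanishes near $0$ and satisfies $\beta_1(T_1)=1$ on that support. If
$g'\in R'$ has finite $h$-norm, then for large $b$
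$$\beta_1(T_1)g'=\bigl(\beta_1(T_1)T_1^{-b}\bigr)\,T_1^bg'\in\I_R(h')$$
by Lemmas~\ref{trace} and \ref{patch}. Letting $g'$ tend to $g$ gives (c).
This completes the induction.
\end{proof}

\section{Enlargement of the good set}\label{section4}

In this section $G$ is invariant on $V$, so that it is defined on $M$.

\begin{lemma}\label{thin}
Let $H\times(-1,1)\subset M$ be an open product on which a rescaling of $G$
is independent of the last coordinate, and identify $H$ with $H\times0$.
Suppose that $G$ is realized by a marking which is good on $U$. Let
$A\subset H\cap U$ be closed in $H$, and let $\phi_t$ be a compactly
supported isotopy of $H$. Then $G$ is realized by a marking which is good
near $\phi_1(A)$, and on the complement in $U$ of a compact subset of
$H\times(-1,1)$.
\end{lemma}

\begin{proof}
Let $A_1$ be a compact neighborhood of the support of $\phi_t$, and put
$A_0=A\cap A_1$. Shrinking the product and using (R2), we may assume that
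$A_0\times(-1,1)\subset U$ and that $G=G(v)$ on the product. Apply
Proposition~\ref{slabs} to $H\times(0,1)$. Then $G\circ h'=G\circ h$.

Let $\Phi(v,\sigma)=(\phi_{\chi(\sigma)}(v),\sigma)$ on every slab, with
$\chi$ as before, and let $\Phi$ be the identity elsewhere. The components
of $G\circ\Phi-G$ are slab functions. Hence $(\Phi\circ h',\mu)$ realizes
$G$.

Choose $y_0:H\to[0,1)$, supported in $A_1$ and equal to the midpoint of
$I_1$ on the support of $\phi_t$. The new marking is good near the graph of
$y_0$ over $\phi_1(A)$. Move this graph to $H$ by a compactly supported
isotopy in the last coordinate. This preserves $G$.
\end{proof}

Now let $C\subset M$ be a compact smooth domain, and let $G$ be
non-degenerate outside $\Int C$. An \emph{anchor} is a point at which
$G^{-1}(0)$ meets $\partial C$ transversely. We assume that an anchor has
been chosen on each component of $\partial C$.

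A chart with coordinates $x\in(-4,4)^m$ is \emph{adapted} if the following
hold. Its closure contains none of the chosen anchors. In it, $C$ is the
region below the graph of a function of $x_1,\ldots,x_{m-1}$ with values in
$(-1,1)$. Finally, a rescaling of $G$ is an affine submersion whose kernel
contains a vector $\xi$ with all coordinates non-zero and $\xi_m>0$. Every
point of $\partial C$ other than the anchors is the center of arbitrarily
small adapted charts.

\begin{lemma}\label{cube}
If $(G,C)$ is realizable, then so is $(G,C\cup[-1,1]^m)$ for every adapted
chart.
\end{lemma}

\begin{proof}
We fence off the cube, except for one small window, and then move its
contents elsewhere. Let $P=[-2,2]^m$, let $L$ be its top face, and let $U$
be the good set.

\emph{The side faces.} We make these good one at a time. Let $L'$ be the
next one, and let $H$ be its hyperplane with $C$ and the earlier faces
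removed. A vertical segment in $L'$ either lies in an earlier face, or stays
in $H$ until it reaches $C$. So a compactly supported downward isotopy of
$H$ takes $L'\cap H$ into $U$. Apply Lemma~\ref{thin} to the inverse
isotopy, using a thin product in the direction $\xi$. After these steps $U$
contains $C$ and all faces other than $L$.

\emph{An embedding.} Take a zero $o\in U\setminus(C\cup P)$ of $G$, near the
anchor of the component of $\partial C$ in question. Near $o$ choose
coordinates in $\R^p\times\R^{m-p}$, centered at $o$, with first component
$G$. Join $\partial L$ to $o$ by an arc $\ell$ in $U$ which leaves $P$ at
once, misses $C$, and meets $G^{-1}(0)$ only at $o$. Such an arc runs down
outside a side face and then alongside $\partial C$; it can avoid $P$
because $\dim\partial C\geq2$. We take its two ends straight and horizontal
in the respective charts.

There is an immersion $j_0$ of a neighborhood of $P\cup\ell$ into $\R^m$
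with the following properties. Its first $p$ components are a rescaling of
$G$. It is affine near $P$, where it sends $\xi$ to the last basis vector
$e_m$. Near $o$ it is the chosen chart, after a reflection of the last
coordinate if necessary. Indeed, off $G^{-1}(0)$ such an immersion amounts
to $G/\|G\|$ together with $d$ functions which are local coordinates on the
fibers of $G/\|G\|$. We extend their differentials along $\ell$ and
integrate. The constants of integration only rescale and translate the map
near $P$.

Extend $\xi$ as $j_0^*e_m$, and perturb $\ell$ to be nowhere tangent to
$\xi$. Choose a hypersurface $H\supset L\cup\ell$ which is transverse to
$\xi$ and horizontal near $L$ and $o$. Let $\theta$ be a $\xi$-invariant
function, equal to $1$ near $P$, to $0$ near $o$, and strictly monotone
along the rest of $\ell$. For large $c$, the immersion
$$j=j_0-c\,\theta\,e_m$$
is injective on $P\cup\ell$. To see this, note that points with the same
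image have nearly equal values of $\theta$. They thus lie on a short subarc,
whose projection along $e_m$ is injective, or near one of the two ends. Near
$P$ the arc is displaced upwards relative to $P$, and so misses it.

Let $N\subset U\setminus(C\cup P)$ be a small round ball about $o$, and let
$N^-$ be its open lower half. Compose $j$ with a radial embedding
$\R^m\to N$ which is the identity near $0$. We obtain an embedding, again
written $j$, which is the identity on a ball $N_0$ about $o$, and such that
$G\circ j$ is a rescaling of $G$. Shrink $H$ to a thin open disk around
$L\cup\ell$, use the flow of $\xi$ to form a thin product $H\times(-t,t)$,
and put
$$O=\Int P\cup\bigl(H\times(-t,0)\bigr).$$
Then $j(O)\subset N^-$, and $N^-$ meets $H\times(-t,t)$ only inside $O$.

\emph{The top face.} The set $H\setminus U$ lies in a disk in the interior
of $L$. By Lemma~\ref{thin} we can move this disk to a small open disk
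$\Delta\Subset H\cap N_0$. Let $\Sigma$ be the complement of the resulting
good set. It misses $C$, and it meets $\partial O$ only in $\Delta$. So
$\Sigma_0=\Sigma\cap\overline O$ is a compact subset of $O\cup\Delta$. Also
$j(O)$ misses $\Sigma\setminus O$.

Compress $O$ first towards $H$ and then along $H$ towards $\Delta$. This
gives a diffeomorphism $\phi$, isotopic to the identity with compact support
in $O$, such that $\phi(\Sigma_0)\subset N_0$. The diffeomorphism
$$\Phi=(j\phi^{-1}j^{-1})\circ\phi$$
equals $j$ near $\Sigma_0$, and equals the identity near
$\Sigma\setminus O$. So a rescaling of $G\circ\Phi$ differs from $G$ only on
a compact subset of the good set. By (R1) and (R2), $G$ is realized by a
marking which is good off $\Phi(\Sigma)$. Finally,
$\Phi(\Sigma)\subset N\cup(\Sigma\setminus O)$ misses $C\cup[-1,1]^m$.
\end{proof}

\begin{corollary}\label{collar}
Let $\partial C\times[0,1]\subset M$ be an outer collar, and let
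$a:\partial C\to[0,1)$ be smooth and zero near the anchors. If $(G,C)$ is
realizable, then so is $(G,C\cup\{(x,t):t\leq a(x)\})$.
\end{corollary}

\begin{proof}
By compactness and a partition of unity, we can pass from $0$ to $a$ in
finitely many $C^1$ small steps, each of which adds a subset of the unit
cube of an adapted chart.
\end{proof}

\begin{proposition}\label{deform}
Let $G_u:S\to\R^p$, $u\in[0,1]$, be a smooth family of maps which are
invariant on $V$, non-degenerate outside $\Int C$, and independent of $u$
near the anchors. If $(G_0,C)$ is realizable, then so is $(G_1,C)$.
\end{proposition}

\begin{proof}
Fix an enlargement $C^+$ as in Corollary~\ref{collar}, and a cut-off
function $\chi$ equal to $1$ near $C$, such that every $\chi(G_{u'}-G_u)$ is
supported in $C^+$. If $(G_u,C)$ is realizable, then so is $(G_u,C^+)$. By
(R1), so is $(G',C)$ for $G'=G_u+\chi(G_{u'}-G_u)$. If $|u'-u|$ is less than
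a fixed constant, the segment from $G'$ to $G_{u'}$ is non-degenerate
outside $\Int C$, and it is constant near $C$. By stability and (R2),
$(G_{u'},C)$ is realizable.
\end{proof}

\section{A homotopy criterion}\label{section5}

A \emph{formal structure} on an $m$-manifold $N$ is a fiberwise surjection
$TN\oplus\R\to\R^p$. It is \emph{holonomic} where it has the form $JG$.
Non-degeneracy is an open condition on $1$-jets which is invariant under
diffeomorphisms, so Gromov's theorem applies.

\begin{theorem}[{\cite{Gr}, \cite[Section~7.2]{EM2}}]\label{Gromov}
Let $A\subset N$ be a closed set such that every component of $N\setminus A$
contains a path going to infinity in $N$. Consider a family of formal
structures, parametrized by a cube, which is holonomic near $A$ and over the
boundary of the cube. Then it is homotopic to a holonomic family, relative
to a neighborhood of $A$ and to the boundary of the cube.
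\end{theorem}

The main result of this section is the following.

\begin{theorem}\label{criterion}
Suppose that a marking realizes a map $G_*$, invariant on $V$, and is good
on all of $M$, where $M$ has finitely many components. Let $J$ be a formal
structure on $S$ which is invariant on $V$ and equals $JG_*$ outside a
compact subset of $V$. Then every NS-pair with Gauss class $[J]$ is
rational.
\end{theorem}

\begin{proof}
Let $G$ define such a pair. Call a map \emph{standard} on a ball if it is a
rescaling of $(x_1,\ldots,x_p)$ in a chart in which the ball is round and
centered at $0$.

\emph{Step 1. The initial map.} By an invariant homotopy, make $J$ holonomic
and standard on a small ball in each component of $M$. Puncture each
component, and apply Theorem~\ref{Gromov} relative to that ball and to the
complement of a large connected compact domain. Cut off the resulting map
near the punctures. By (R1), this gives a map $G_0$ realized by our marking.

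Let $C\subset M$ consist of a ball around each puncture and of one further
ball $D$, disjoint from these, on which $G_0$ is standard. We choose them so
that $G_0$ is non-degenerate outside $\Int C$ and each boundary sphere has
an anchor. The structure $JG_0$ extends invariantly over $C$ to a formal
structure homotopic to $J$. Write $D_\pm$ for the two lifts of $D$.

\emph{Step 2. The final map.} The map $G$ is standard near each of its
zeros. By the disk theorem, an isotopy and a rescaling turn it into a map
$G_1$ which is invariant near $C$ and equals $G_0$ near $D$ and near the
anchors. Orientations cause no difficulty, since reflection of $x_m$
preserves the standard map.

The two formal structures are invariantly homotopic near $C$, relative to
$D$ and the anchors, because $C$ is a union of balls. As $V_{n,p}$ is simply
connected, the only obstruction to extending this homotopy over $S$ is
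$[J]-[JG_1]=0$. We obtain a formal homotopy $J_u$.

\emph{Step 3. Reduction to a shell.} Use polar coordinates
$(v,t)\in S^{m-1}\times\R$ around $D_+=\{t\leq0\}$, and the corresponding
coordinates on $D_-$. We may assume that for $|t|<2$ both $G_0$ and $G_1$
equal $g(v)=(v_1,\ldots,v_p)$, and that $J_u$ is constant there. Let
$\Omega\subset S^{m-1}$ be the union of two small disjoint closed disks,
centered at zeros $b_0$ and $b_1$ of $g$.

Apply Theorem~\ref{Gromov} first on a neighborhood of $\partial C$ in $M$,
relative to $D$ and the anchors. Apply it next outside $C$, relative to a
collar and to $\Omega\times[0,1]$, with one puncture in
$(S^{m-1}\setminus\Omega)\times\{1/2\}$. We may then assume that $J_u=JG_u$
outside $C$ and a small ball about this puncture. Extend $G_u$ invariantly
over $C$, keeping $G_0$, $G_1$ and the map on $D$.

Fix a small $\eta>0$. The formal structures $J_u(v,s+\omega)$ on
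$S^{m-1}\times\{|\omega|<3\eta\}$ depend on $(s,u)\in[0,1]^2$, and are
holonomic over the boundary of the square. By Theorem~\ref{Gromov} again,
there is a smooth family of non-degenerate maps $\beta_{s,u}(v,\omega)$ such
that
$$\beta_{1,u}(v,\omega)=G_u(v,1+\omega),\qquad
\beta_{s,u}=g\quad\text{if } s=0,\ u\in\{0,1\}\text{ or }v\in\Omega .$$

\emph{Step 4. Pairing the singularities.} A path
$t\mapsto(s(t),\omega(t))$ gives a family of maps
\begin{equation}\label{path}
(v,t)\mapsto\beta_{s(t),u}(v,\omega(t)).
\end{equation}
By compactness there is a $c>0$ such that these maps are non-degenerate
wherever $|s'|<c\,\omega'$. We call the path \emph{steep} there, and
\emph{vertical} where $s'=0$ and $\omega'>0$. Put $s_i=i/N$ with $N$ large.

Choose disjoint intervals $L_1<\cdots<L_N$ in $(-1,0)$ and
$I_1<\cdots<I_N$ in $(0,1)$, and a translate $I_i'$ of $I_i$ in the interior
of $L_i$. Choose smooth paths $c_+$ on $[-1,1]$ and $c_-$ on $[-1,0]$ as
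follows.
\begin{itemize}
\item Both have $s=0$ near $t=-1$ and near $t=0$, and $c_+(t)=(1,t-1)$ near
$t=1$.
\item On $[0,1]$, the path $c_+$ is vertical except in the interior of each
$I_i$, where it goes from $(s_{i-1},\eta)$ to $(s_i,-\eta)$.
\item On $L_i$, the path $c_+$ is steep and goes from $(s_{i-1},-2\eta)$ to
$(s_i,2\eta)$.
\item The path $c_-$ agrees with $c_+$ off the $L_i$ and near their ends.
Near $I_i'$ it is the translate of $c_+$ near $I_i$, and on the rest of
$L_i$ it is vertical.
\end{itemize}
Define $\widehat G_u$ by \eqref{path}, using $c_+$ around $D_+$ and $c_-$ in
$D_-$, and put $\widehat G_u=G_u$ elsewhere. Then $\widehat G_0=G_0$ and
$\widehat G_1=G_1$.

Let $\Omega_0,\Omega_1\Subset\Int\Omega$ be open disks about $b_0,b_1$. Form
$\widehat C$ by replacing $D_\pm$ with the following pairs of balls.
\begin{itemize}
\item[(1)] For each component $I$ of $[-1,0]\setminus\bigcup\Int L_i$, the
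ball $(S^{m-1}\setminus\Omega_0)\times I$ in $D_+$, paired with the same
ball in $D_-$.
\item[(2)] The ball $(S^{m-1}\setminus\Omega_1)\times I_i$ outside $D_+$,
paired by translation with the ball
$(S^{m-1}\setminus\Omega_1)\times I_i'$ in $D_-$.
\end{itemize}
Round their corners, which lie where $\widehat G_u=g$. The maps
$\widehat G_u$ are invariant near $\widehat C$ for this new involution, and
they are non-degenerate outside its interior. The top faces have anchors at
$b_1$ in case (1), and at $b_0$ in case (2).

\emph{Step 5. Conclusion.} We claim that $(G_0,\widehat C)$ is realizable.
The marking is already good near the balls (1). In each ball (2) of $D_-$,
choose a small convex ball in $\Omega_0\times I_i'$ which shares a boundary
neighborhood of the anchor with it. The marking is good near these small
balls and their partners in $D_+$. Slide the partners, in order, from $I_i'$
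to $I_i$ by an isotopy of the coordinate $t$ supported in
$\Omega_0\times(-1,1)$. This preserves $G_0$ and fixes the balls (1).
Corollary~\ref{collar} now enlarges the small balls to the balls (2), which
proves the claim.

By Proposition~\ref{deform}, $G_1$ is realized by a marking.
Lemma~\ref{finish} completes the proof.
\end{proof}

\section{Realization in codimensions two and three}\label{section6}

We can now state our main result.

\begin{theorem}\label{main}
Let $p=2$ or $3$, and $n\geq2p$. Then every NS-pair of codimension $p$ in
$S^{n-1}$ is rational.
\end{theorem}

To prove it we need enough invariant formal structures. We begin with two
markings, valid for any $p$. Write $\lambda$ for the line bundle of the
double covering $V\to M$, and $\deg:\Gamma\to\pi_m(S^m)=\Z$ for the
homomorphism given by the first vector of a frame. Let $\varrho(n)$ be the
Hurwitz--Radon number.

\subsection{Two models}
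\emph{Model I.} Take $e=1$. For $2\leq b\leq d$ choose distinct numbers
$c_b\in(0,1)$, and consider
$$\xi=r^{-2}(x_n^2-c_br^2,\ x_nx_{n-1},\ \ldots,\ x_nx_{n-b+1}).$$
Its zero set in $S$ consists of two spheres. They have tubular neighborhoods
with coordinates $(v,\xi)$, where $v\in S^{n-b-1}$ is the direction of
$(x_1,\ldots,x_{n-b})$. We take all these tubes disjoint. Let $G_*$ be a
rescaling of $(x_1,\ldots,x_p)$ which equals $(v_1,\ldots,v_p)$ on the
tubes. Its Gauss class is zero.

Let $h$ be $x/r$ off the tubes, and on them let it be
$$(v,\xi)\mapsto(v,\ \xi+\alpha\chi(\xi)\hat\xi),\qquad
\hat\xi=\xi/\sqrt{|\xi|^2+r}.$$
Here $\chi$ is a radial cut-off function and $\alpha>0$ is small. Both
$|\xi|$ and $|\hat\xi|$ increase along the rays of a tube, so $x/r$ and
$\hat\xi$ have finite norm. Define $\mu$, a smooth function of $x/r$, by
$\mu\,G_*\circ h=(x_1,\ldots,x_p)/r$. Then $(h,\mu)$ is a marking which
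realizes $G_*$.

Let $V_b$ be the set $0<|\xi|<\alpha$ in the tube with $x_n>0$, and put
$\iota(v,\xi)=(v,-\xi)$. Thus
$$M_b=V_b/\iota\cong S^{n-b-1}\times\RP^{b-1}\times\R .$$
The elements
$$\frac{x_ix_n}{r^2},\qquad\frac{r^2}{|\xi|^4+r^2},\qquad
u_{ij}=\frac{x_n\xi_i\xi_j}{|\xi|^4+r^2}$$
of $R_0$ are smooth functions of $x/r$ and $\hat\xi$, so they have finite
norm. For $c>0$, the map $h$ sends $\{\sum u_{ii}\geq c\}$ into a compact
subset of $V_b$, and these sets exhaust $V_b$ as $c\to0$. On them $\xi$ has
norm zero. Hence, up to norm zero, the displayed functions are the
components of an embedding of $M_b$, while $\mu$ and $x_n/r\in rR_0$ are
positive constants. The marking is therefore good on $M=\bigcup M_b$. Note
that $TM_b$ is stably isomorphic to $b\lambda$.

\emph{Model II.} Suppose that $p\leq\varrho(n)$. Take $e=0$, $h=x/r$,
$\mu=1$, $G_*=0$, and the antipodal involution. The marking is good on
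$M=\RP^m$, whose tangent bundle is stably $n\lambda$. The Hurwitz--Radon
frame $(x,A_1x,\ldots,A_{p-1}x)$ is an invariant formal structure of degree
one.

\subsection{Modification of formal structures}
Let $J$ be an invariant formal structure in one of the models. We can add
any element of $\Gamma$ to it on a small ball of $M$. If $\iota$ preserves
the orientation there, as on $M_2$ and in Model~II, then $[J]$ changes by
twice that element. Theorem~\ref{criterion} therefore gives the following.

\begin{corollary}\label{even}
In any codimension, an NS-pair whose Gauss class lies in $2\Gamma$ is
rational.
\end{corollary}

For further modifications, let $L$ be the tautological line bundle. Recall
from \cite{Ja} that reflections give an $O(d)$-equivariant, $2d$-connected
map
$$\RP^{n-1}/\RP^{d-1}\to V_{n,p},$$
whose source is the Thom space of $dL$ over $\RP^{p-1}$. Put $W=\ker J$, so
that $W\oplus\R^p\cong TM\oplus\R$. Suppose that we are given a closed
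$(p-1)$-manifold $\Sigma'\subset M$ with normal bundle $\nu$, a map
$\phi:\Sigma'\to\RP^{p-1}$, and an isomorphism
\begin{equation}\label{normal}
\nu\cong W\otimes\phi^*L .
\end{equation}
The Pontryagin--Thom collapse then modifies $J$ invariantly near the double
cover $\Sigma\subset S$ of $\Sigma'$. The manifold $\Sigma$ lies in a ball,
over which $W$ is trivial. So $[J]$ changes by the Pontryagin--Thom class of
$\Sigma$.

Suppose that $\phi$ maps into $\RP^{i-1}$. Then this class comes from
$\pi_m(V_{d+i,i})$, and its image in $\pi_m(S^{d+i-1})$ is represented by a
regular fiber of $\Sigma\to\RP^{i-1}$. The stable tangential framing of that
fiber is determined by \eqref{normal} and $W\oplus\R^p\cong TM\oplus\R$.
Hence it is lifted from the fiber in $\Sigma'$. We shall use that the
connected double cover of any stably framed circle represents the generator
$\eta$ of the first stable stem.

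\begin{lemma}\label{six}
For an NS-pair $(S^5,K^2)$ defined by $G$, the bundle $\ker JG$ is trivial.
\end{lemma}

\begin{proof}
By \cite[Section~2]{AHSS}, the fiber is a $3$-sphere with open balls
removed. Fill each boundary component of the exterior with $B^3\times S^2$.
We get an $S^3$-bundle over $S^2$ which has a section with trivial normal
bundle. It is trivial, because $\mathrm{Diff}(S^3)\simeq O(4)$ \cite{Ha}. On
the exterior, $\ker JG$ is the vertical tangent bundle, so it is trivial.
Near a component of $K$ it is $TS^2\oplus\R$, which we trivialize as
$TB^3|S^2$. The clutching map $S^2\times S^2\to GL_3(\R)$ extends over
$B^3\times S^2$. It is null-homotopic, since $\pi_2(GL_3(\R))=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{main}}]
Let $\gamma$ be the Gauss class. By Theorem~\ref{criterion} it suffices to
reach $\gamma$, modulo $2\Gamma$, by invariant modifications. The classical
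results on vector fields on spheres \cite{Ja} give the image of $\deg$. It
is $0$ for odd $n$, it is $2\Z$ for $p=3$ and $n\equiv2\pmod4$, and it is
$\Z$ in the remaining cases, in which $p\leq\varrho(n)$. We use Model~II if
$\deg\gamma$ is odd, and Model~I otherwise.

\emph{The degree.} Doubles suffice to arrange $\deg[J]=\deg\gamma$, except
when $p=3$ and $n\equiv2\pmod4$. In that case take
$\Sigma'=\RP^2\subset M_3$ and $\phi=\mathrm{id}$. The bundle $\nu$ is
trivial. The bundle $W\otimes L$ is stably $(n-6)L$, hence trivial, since
$4L$ is trivial and $d>2$. The two points of $\Sigma=S^2$ over a point of
$\RP^2$ count with the same sign, because $\iota$ acts in the same way on
the orientations of $TS$ and $W$. So we obtain a class $t$ of degree $\pm2$,
and we can again match the degrees.

If $(n,p)=(6,3)$, this finishes the proof. Indeed, the class $t$ is, up to
sign, that of the reflection map $S^5\to\RP^5\to O(6)\to V_{6,3}$, since
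both are represented by the double covering $S^2\to\RP^2$. As all degrees
are even, $t$ generates the image of $\pi_5(O(6))\cong\Z$. By
Lemma~\ref{six}, $\gamma$ lies in this image.

\emph{The middle cell.} Let $p=3$ and $n\geq7$. Now $\gamma-[J]$ comes from
$\pi_m(V_{d+2,2})$. Work in $M_4$, or in Model~II, where $4$ divides $n$. In
either case $W$ is stably trivial on any surface. Let
$\phi:\Sigma'\to\RP^1$ be the torus if $d$ is even, and the Klein bottle if
$d$ is odd, regarded as a circle bundle. Embed it so that $\lambda$ is
non-trivial on the fibers. Both sides of \eqref{normal} are stably
$d\,\phi^*L$, so they are isomorphic. The resulting class maps to $\eta$ in
$\pi_m(S^{d+1})\cong\Z_2$. We may thus assume that $\gamma-[J]$ comes from
$\pi_m(S^d)$. For $p=2$ this already follows from the equality of degrees.

\emph{The bottom cell.} Work in $M_2$ or in Model~II, with $\phi$ constant.
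For $p=2$, let $\Sigma'$ be a circle on which $\lambda$ is non-trivial. For
$p=3$, let it be a torus on which $\lambda$ is non-trivial, and choose
\eqref{normal} so as to give the Lie framing. The double cover represents
$\eta$, respectively $\eta^2$. This generates $\pi_m(S^d)/2\pi_m(S^d)$, also
in the unstable case $\pi_3(S^2)$. The proof is complete.
\end{proof}

Combining this with the description of NS-pairs in
\cite[Section~3]{AHSS}, we obtain the following.

\begin{corollary}
Every unimodular skew-symmetric integer matrix is the matrix of a rational
NS-pair $(S^5,K^2)$. In particular, the numbers of components of the links
of such pairs are exactly the odd positive integers.
\end{corollary}

\section{Higher codimensions}\label{section7}

When the dimension is divisible by a large power of two, the modifications
above can be supplied by the Kahn--Priddy theorem \cite{KP}. It states that
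the transfer $\Omega^\infty\Sigma^\infty\RP^\infty\to\Omega^\infty_0S^\infty$
has a homotopy section after localization at $2$.

\begin{theorem}\label{higher}
Let $n$ be even and $2\leq p<\varrho(n/2)$. Then every NS-pair of
codimension $p$ in $S^{n-1}$ is rational.
\end{theorem}

\begin{proof}
Put $b=n/2$. Then $p<b\leq d$, and $bL$ is trivial over $\RP^p$. Use $M_b$
in Model~I if $\deg\gamma$ is even, and Model~II otherwise. In both cases
$\gamma-[J]$ has even degree. Moreover, $M$ contains a copy of $\RP^p$ on
which $\lambda$ is tautological and $W$ is trivial.

Since $n>2p$, the group $\Gamma$ is the bordism group of maps
$\phi:\Sigma^{p-1}\to\RP^{p-1}$ with a stable framing of
$T\Sigma\oplus d\,\phi^*L$. As $nL$ is trivial and
$T\RP^{p-1}\oplus\R\cong pL$, such a framing amounts to a stable isomorphism
$T\Sigma\cong\phi^*T\RP^{p-1}$. So $\Gamma$ is the zeroth unreduced stable
cohomotopy group of $\RP^{p-1}$, and $\deg$ is restriction to a point. By
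the Kahn--Priddy theorem, $\gamma-[J]$ is represented modulo $2\Gamma$ by a
double cover $\Sigma$ of another such manifold $\Sigma'$, with the lifted
structure.

Embed $\Sigma'$ in $M$ in the homotopy class of the classifying map
$\Sigma'\to\RP^p\subset M$ of this covering. The structure on $\Sigma'$ and
a trivialization of $W$ over $\RP^p$ give an isomorphism \eqref{normal}. The
lift $\Sigma\to S^p$ is null-homotopic. So the induced trivialization of
$W|\Sigma$ is homotopic to one which extends over a ball in $S$. The
modification therefore changes $[J]$ by the class of $\Sigma$, up to sign,
and Theorem~\ref{criterion} applies.
\end{proof}

For each $p$, Theorem~\ref{higher} covers all multiples $n$ of a fixed power
of two. We do not know whether every NS-pair in the remaining dimensions is
rational.

\end{document}
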